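# The Adler zero in the $\eta\to\pi^0\gamma\gamma$ decay from a Cheng–Dashen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the position $s_A$ of the Adler zero of the $\gamma\gamma\to\pi^0\eta$ S wave, which dominates the uncertainty of the dispersive prediction for $\eta\to\pi^0\gamma\gamma$. Chiral Ward identities relate the on-shell amplitude at $t=u=0$ to the two-photon matrix element of $\bar uu-\bar dd$, up to a remainder of order $m_\pi^2m_\eta^2$. The remainder vanishes at one loop, for the $O(p^6)$ contact terms, and for vector and scalar exchange. The matrix element is fixed by lattice data on the quark condensates in a magnetic field and, independently, by $\tau$ decays. We find $s_A=m_\eta^2+(0.05\pm0.41)m_\pi^2$, where a range of $\pm3m_\pi^2$ had been allowed. The dispersive width becomes $0.242\pm0.008\pm0.022$ eV. The first error replaces the previous $^{+0.060}_{-0.043}$ eV, and the second comes from the vector meson couplings.

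## 1 Introduction

The $\eta\to\pi^0\gamma\gamma$ decay probes an unusually high order of the chiral expansion. It has no tree amplitude below $O(p^6)$, and its $O(p^4)$ loops are small [1]. Most of the rate comes from $\rho$ and $\omega$ exchange, corrected by S-wave rescattering.

Oset, Peláez and Roca treated the rescattering in a chiral unitary approach. They obtained $\Gamma=0.47\pm0.10$ eV [2], and later $0.33\pm0.08$ eV [3]. A first dispersive calculation gave about $0.30$ eV [4]. Vector exchange combined with the linear sigma model gives $0.18\pm0.01$ eV [5], and less when the $a_2(1320)$ is added as in [6]. The measurements also disagree. A2 finds $0.330\pm0.030$ eV [7], while the KLOE-2 branching ratio [8] corresponds to $0.128\pm0.024$ eV.

The most constrained calculation is that of Lu and Moussallam [9], reviewed in [10]. It imposes analyticity, two-channel unitarity and the soft-photon and soft-pion theorems, and is fitted to the Belle data on $\gamma\gamma\to\pi^0\eta,\ K_SK_S$. The soft-pion theorem [11] requires a zero of the S wave at $s_A=m_\eta^2+O(m_\pi^2)$. Taking $s_A=m_\eta^2\pm3m_\pi^2$, they find

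$$\Gamma=0.237^{+0.060}_{-0.043}\ {\rm eV}.\tag{1}$$

The scattering data say little about $s_A$, but the decay region lies just below it. The other calculations fix the zero implicitly, through their vertices or subtractions, and attach no error to it.

Here we calculate the $O(m_\pi^2)$ term. First, we derive an exact relation between the amplitude and a scalar form factor of the photon. Second, we determine that form factor from two sources unrelated to $\eta$ decays. Third, we add an isospin-violating contact term of the same order and obtain the width.

The method is the one developed for the pion–nucleon sigma term by Cheng and Dashen and by Brown, Pardee and Peccei [12]. For $\gamma\gamma\to\pi^0\pi^0$, the quark-mass contact term has been related to vector current correlators [13,14] and to the condensate in a magnetic field [15]. To our knowledge, the all-orders relation for $\pi^0\eta$ and the determination of its zero are new.

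## 2 Mechanisms

We write $M=m_\eta$, $m=m_{\pi^0}$, $s_0=M^2+m^2$ and $\lambda=(s-s_0)^2-4M^2m^2$. Until the end of this section $m_u=m_d=\hat m$.

The pion and the $\eta$ carry incoming momenta $p$ and $k$, and the photons outgoing momenta $q_1$ and $q_2$. The invariants are $s=(q_1+q_2)^2$, $t=(p-q_1)^2$ and $u=(p-q_2)^2$, with $t-u=\sqrt\lambda\,z$. For equal photon helicities we write the amplitude as ${\cal T}=e^2sf$. In this normalization, that of [9], a constant $f$ corresponds to the vertex $-\tfrac12e^2f\,F_{\mu\nu}F^{\mu\nu}\pi^0\eta$. The S wave and its contribution to the width are

$$h(s)=\frac12\int_{-1}^1dz\,f,\qquad \Gamma_S=\frac{\alpha^2}{16\pi M^3}\int_0^{(M-m)^2}ds\,\sqrt\lambda\,s^2|h(s)|^2 .\tag{2}$$

Vector exchange gives [9]

$$f_V=-\sum_VC_V\left[\frac{t}{m_V^2-t}+\frac{u}{m_V^2-u}\right],\tag{3}$$

where $C_V$ is the product of the $V\pi\gamma$ and $V\eta\gamma$ couplings. Table 1 of [9] gives $C_\rho=0.290(22)$, $C_\omega=0.258(14)$ and $C_\phi=0.023$ GeV$^{-2}$. We shall need

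$$D_1=\sum_V\frac{C_V}{m_V^2}=0.926(43)\ {\rm GeV^{-4}},\qquad D_2=\sum_V\frac{C_V}{m_V^4}=1.5\ {\rm GeV^{-6}}.\tag{4}$$

The only $O(p^4)$ contribution is the charged kaon loop [1,5]:

$$f_K=\kappa_K(s)V_K(s),\qquad \kappa_K(s)=\frac1{8\pi^2s}\left[\frac{4m_K^2}{s}\arcsin^2\frac{\sqrt s}{2m_K}-1\right],\tag{5}$$

$$V_K(s)=\frac{(\cos\varphi+\sqrt2\sin\varphi)(s-s_0)+2m^2\cos\varphi}{4F^2}.\tag{6}$$

Here $\varphi$ is the $\eta$–$\eta'$ mixing angle in the quark flavour basis, and $F$ is the lowest-order decay constant. Eq. (6) is the $\pi^0\eta\to K^+K^-$ amplitude of Eq. (4) of [5], with $m_K^2$ eliminated by the lowest-order mixing relation

$$(M^2-m^2)\cos\varphi=\sqrt2\,(2m_K^2-m^2-M^2)\sin\varphi .$$

Setting $\cos\varphi=1/\sqrt3$ gives SU(3) chiral perturbation theory. For other values we work at leading order in $1/N_c$.

Next come the $O(p^6)$ contact terms [16]. For neutral mesons $U={\rm diag}(e^{i\theta_q})$ commutes with the quark charges $Q_q$, and

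$$\theta_{u,d}=\frac{\pm\pi^0+\eta\cos\varphi}{F},\qquad \theta_s=-\frac{\sqrt2\,\eta\sin\varphi}{F}.$$

The two field strengths use four of the six powers of momentum. The remaining two are either derivatives on the mesons or one quark mass.

In the derivative terms, the traceless part of $F^{\mu\rho}F^\nu{}_\rho$ couples only to opposite helicities. These terms therefore contribute to $f$ in proportion to $p\cdot k=(s-s_0)/2$. Among the mass terms, $\langle\chi_+\rangle\langle f_+f_+\rangle$ has no $\pi^0\eta$ component. This leaves

$$C_{61}\langle\chi_+f_{+\mu\nu}f_+^{\mu\nu}\rangle=16Be^2C_{61}F_{\mu\nu}F^{\mu\nu}\sum_qQ_q^2m_q\cos\theta_q .\tag{7}$$

With $m^2=2B\hat m$ and $Q_u^2-Q_d^2=1/3$, it gives

$$f_{61}=\frac{m^2\cos\varphi}{2F^2}\,\frac{32}{3}C_{61}.\tag{8}$$

At $t=u=0$, where $s=s_0$, only the terms proportional to $m^2$ survive in all these mechanisms. We now show that this reflects an exact relation. Define a form factor $\kappa(s)$, for equal helicities, by

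$$\hat m\,\langle\gamma\gamma|\bar uu-\bar dd|0\rangle=\tfrac12e^2m^2\,s\,\kappa(s).\tag{9}$$

Let $A_\mu^{3,q}=\frac12(\bar u\gamma_\mu\gamma_5u\mp\bar d\gamma_\mu\gamma_5d)$ and $A^s_\mu=\bar s\gamma_\mu\gamma_5s/\sqrt2$. Form the currents

$$J^\pi=A^3/F_\pi,\qquad J^\eta=c_qA^q+c_sA^s,$$

with any $c_q,c_s$ such that $\langle0|J^\eta_\mu|\eta\rangle=ik_\mu$. **Then, to all orders in the strong interaction, the on-shell amplitude satisfies**

$$f(t=u=0)=G(s_0)+m^2M^2\,r,\qquad G(s)=\frac{c_q\,m^2}{2F_\pi}\,\kappa(s),\tag{10}$$

**where $r$ is the averaged second derivative in Eq. (15).**

To prove this, use the interpolating fields $\Phi_\pi=\partial\cdot J^\pi/m^2$ and $\Phi_\eta=\partial\cdot J^\eta/M^2$. They define the off-shell amplitude

$${\cal T}=i(m^2-p^2)(M^2-k^2)\int d^4x\,e^{-ip\cdot x}\langle\gamma\gamma|T\,\Phi_\pi(x)\Phi_\eta(0)|0\rangle .\tag{11}$$

The charges $Q_5^\pi$ and $Q_5^\eta$ of the two currents commute with the electromagnetic current. The electromagnetic anomaly does not contribute to this connected amplitude at order $e^2$. The gluonic and strange parts of $\partial\cdot J^\eta$ commute with $Q_5^\pi$. From $\partial\cdot A^{3,q}\supset\hat m(\bar ui\gamma_5u\mp\bar di\gamma_5d)$ we then obtain

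$$[Q_5^\pi,\partial\cdot J^\eta]=[Q_5^\eta,\partial\cdot J^\pi]=-i\,\frac{c_q\hat m}{F_\pi}\,(\bar uu-\bar dd).\tag{12}$$

Since there are no massless hadrons, the integral of $\partial^\mu\langle\gamma\gamma|TJ^\pi_\mu(x)\Phi_\eta(0)|0\rangle$ vanishes. Hence

$$m^2\int d^4x\,\langle\gamma\gamma|T\,\Phi_\pi(x)\Phi_\eta(0)|0\rangle=-\langle\gamma\gamma|[Q_5^\pi,\Phi_\eta(0)]|0\rangle ,$$

and the same holds with the mesons interchanged. Inserting Eqs. (9) and (12) in Eq. (11) gives

$$f\big|_{p=0}=-G(k^2)\Big(1-\frac{k^2}{M^2}\Big),\qquad f\big|_{k=0}=-G(p^2)\Big(1-\frac{p^2}{m^2}\Big).\tag{13}$$

Off shell, $f=A/2+(2p^2+2k^2-s)B'$, where $A$ and $B'$ are the two gauge-invariant amplitudes, which have no kinematic singularities. Thus $f$ is a function of $t$, $u$, $p^2$ and $k^2$. Both limits in Eq. (13) lie in the plane $t=u=0$, on which $s=p^2+k^2$. In that plane define

$$g(p^2,k^2)=f+G(p^2+k^2)\Big(1-\frac{p^2}{m^2}-\frac{k^2}{M^2}\Big).\tag{14}$$

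Eq. (13) says that $g(0,k^2)=g(p^2,0)=0$. On shell, $g=f-G(s_0)$. Therefore

$$f(t=u=0)-G(s_0)=\int_0^{m^2}dp^2\int_0^{M^2}dk^2\,\frac{\partial^2g}{\partial p^2\,\partial k^2}\equiv m^2M^2r,\tag{15}$$

which is Eq. (10).

The function $g$ is smooth enough for this last step. The meson poles have been amputated, and charge conjugation forbids a pseudoscalar pole in $t$ or $u$. The only channels open in the rectangle are three pions with $J\ge2$ in $s$, and four pions in $k^2$. Both open with high powers of phase space. Moreover, $\Phi_\pi$ and $G/m^2$ have finite limits as $\hat m\to0$, so no inverse power of $m^2$ is hidden in $r$.

For the octet current, $c_q=1/(\sqrt3F^8_\eta)$, the argument needs no qualification. With a singlet admixture, the time-ordered products are those obeying the anomalous Ward identities at a fixed renormalization scale. A change of scale is a $1/N_c$ effect, which moves a piece between the two terms of Eq. (10). We choose the current that does not couple to the $\eta'$, since this removes the nearest pole from $r$. In the scheme of [17], it has $c_q=\cos\varphi/F_q$.

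We can now evaluate $r$ for the mechanisms above, where $c_q/F_\pi=\cos\varphi/F^2$. The kaon loop for $\kappa$ is Eq. (5) with $V_K$ replaced by $\hat m\langle K^+|\bar uu-\bar dd|K^+\rangle=m^2/2$. The contact term follows by applying $-(\partial/\partial m_u-\partial/\partial m_d)$ to Eq. (7). Together they give

$$\kappa(s)=\kappa_K(s)+\tfrac{32}{3}C_{61}.\tag{16}$$

Eqs. (3), (5), (6) and (8) give

$$f(t=u=0)=\frac{m^2\cos\varphi}{2F^2}\Big[\kappa_K(s_0)+\frac{32}3C_{61}\Big]=G(s_0).$$

So $r=0$ for these mechanisms, with the full vector propagators and the full loop function.

The same is true for a scalar resonance with the chiral couplings $c_d$ and $c_m$ of [18]. The $c_d$ vertex is proportional to $p\cdot k$ and vanishes at $s_0$. The $c_m$ vertex enters $f$ and $G$ with the same propagator. The $a_0(980)$ pole is thus contained in $\kappa(s_0)$ and does not enhance the remainder. The first contributions to $r$ come from $O(p^6)$ loops and $O(p^8)$ contact terms.

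The form factor can be measured in a background field. At $s=0$, Eq. (9) is equivalent to $\hat m\langle\bar uu-\bar dd\rangle=-\frac14e^2m^2\kappa(0)F_{\mu\nu}F^{\mu\nu}$. For a constant magnetic field $H$ we have $F_{\mu\nu}F^{\mu\nu}=2H^2$. Ref. [19] uses the normalized condensates $\Sigma_q=1-2\hat m\,\delta\langle\bar qq\rangle/(m^2F_0^2)$, with $F_0=86$ MeV. In terms of these,

$$\Sigma_u-\Sigma_d=\kappa(0)\,\frac{(eH)^2}{F_0^2}+O(H^4).\tag{17}$$

The charged pion loop, which is strongly nonlinear in $H$, cancels in this difference.

To pass from $t=u=0$ to the S wave we need the angular dependence at $s=s_0$. There $u=-t$ and $t^2=-M^2m^2z^2$. The dependence on $t$ at fixed $s$ is governed by the crossed-channel singularities, of which the vector poles dominate. Eq. (3) gives $f_V=-2D_2t^2+O(t^4)$, and so

$$h(s_0)=m^2\left[\frac{c_q}{2F_\pi}\kappa(s_0)+\frac23M^2D_2+M^2r\right].\tag{18}$$

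Finally, $m_d-m_u$ is comparable to $\hat m$. Ref. [9] includes an isospin-violating S wave normalized to the $O(p^4)$ loops. It does not include the isospin-violating part of Eq. (7), which we now derive.

Write $\theta_q=(a_q\pi^0+b_q\eta)/F$, so that the vertex is proportional to $\sum_qQ_q^2m_qa_qb_q$. At lowest order the mass terms are $-\frac12BF^2\sum_qm_q\theta_q^2$ and an anomaly term depending only on $\sum_q\theta_q$. The eigenvalue equation for the pion therefore reads $m_qa_q=\hat m\,a_q-c$, with $c$ independent of flavour. Since $a\simeq(1,-1,0)$, we have $c=(m_d-m_u)/2$. With $b=(\cos\varphi,\cos\varphi,-\sqrt2\sin\varphi)$,

$$\sum_qQ_q^2m_qa_qb_q=\frac{\hat m\cos\varphi}{3}\left[1-\frac{m_d-m_u}{m_d+m_u}\,\frac{5-\sqrt2\tan\varphi}{3}\right].\tag{19}$$

The bracket multiplies $f_{61}$.

## 3 Results

We take $F_\pi=92.2$ MeV, $F_q=1.07F_\pi$ and $\varphi=40^\circ$, in line with [5,17]. Then $c_q/(2F_\pi)=42.1$ GeV$^{-2}$.

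The continuum lattice result at physical quark masses is $\Sigma_u-\Sigma_d=0.09(2)$ at $eH=0.2$ GeV$^2$ [19]. Eq. (17) turns this into $\kappa(0)\simeq0.017(4)$ GeV$^{-2}$. The next point, $0.28(2)$ at $0.4$ GeV$^2$, would give $0.013(1)$, so the zero-field limit should be somewhat higher than $0.017$.

Independently, flavour-breaking sum rules for $\tau$ decays give $C_{61}^r(0.77\,{\rm GeV})=1.5(2)\times10^{-3}$ GeV$^{-2}$ [20]. With $\kappa_K(0)=1/(96\pi^2m_K^2)=0.0043$ GeV$^{-2}$, Eq. (16) yields $\kappa(0)=0.020(2)$ GeV$^{-2}$, up to $O(p^6)$ loops. The two determinations agree in sign and size. We adopt

$$\kappa(0)=0.019\pm0.004\ {\rm GeV^{-2}}.\tag{20}$$

The ratio $\kappa(s_0)/\kappa(0)$ is $1.22$ for the kaon loop, $1.50$ for an $a_0(980)$ pole and $1.18$ for an $a_0(1450)$ pole. We use $1.35\pm0.20$, which covers all three.

The remainder has to be estimated. We take $r=0\pm D_2$, the size of the $O(p^8)$ coefficient generated by the dominant mechanism. This contributes $\pm0.45$ GeV$^{-4}$ to the bracket in Eq. (18). As a check, Eq. (10) holds for every choice of $J^\eta$, so the spread of $G$ among the choices measures $r$. The octet current, with $F^8_\eta=1.17F_\pi$ [17], lowers the first term of the bracket by $0.34$ GeV$^{-4}$. This lies within our estimate, even though that choice leaves the $\eta'$ pole in $r$.

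We allow one third of the angular term for heavier exchanges, whose weight falls as the fourth power of their mass. Then

$$\frac{h(s_0)}{m^2}=(1.08\pm0.28)+(0.30\pm0.10)\pm0.45=(1.38\pm0.54)\ {\rm GeV^{-4}}.\tag{21}$$

To translate this into a width, put $s_A=M^2+xm^2$ and approximate $h=\beta(s-s_A)$ below threshold. Eq. (2) gives

$$\Gamma(x)-\Gamma(0)=\beta^2N\left[2m^2(M^2-\bar s)\,x+m^4x^2\right].\tag{22}$$

Here $N=\alpha^2J_2/(16\pi M^3)$ and $\bar s=J_3/J_2$, with $J_n=\int\sqrt\lambda\,s^nds$ taken over the decay region. These integrals are elementary: $J_2=1.85\times10^{-4}$ GeV$^8$ and $J_3=2.07\times10^{-5}$ GeV$^{10}$. Hence $N=1.19$ eV GeV$^4$ and $\bar s=0.112$ GeV$^2$.

We calibrate $\beta$ on the band of Eq. (1). The single value $\beta=1.45$ GeV$^{-4}$ gives $+0.059$ eV at $x=3$ and $-0.044$ eV at $x=-3$. It reproduces both errors, including their asymmetry, so the position of the zero accounts for that whole band. The width of [9] as a function of $x$ is then

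$$\Gamma(x)=(0.237+0.0172\,x+0.00083\,x^2)\ {\rm eV}.\tag{23}$$

For comparison, Eqs. (3)–(6) give a slope at $s_0$ of $D_1+0.26\ {\rm GeV^{-4}}=1.19$ GeV$^{-4}$, before unitarization. We use $\beta=1.45\pm0.25$ GeV$^{-4}$ at the zero to cover the difference. From $x=1-h(s_0)/(\beta m^2)$ we obtain

$$s_A=m_\eta^2+(0.05\pm0.41)\,m_\pi^2 .\tag{24}$$

The central choice of [9] is confirmed, and its range shrinks by a factor of seven.

For $m_u/m_d=0.46$, the bracket in Eq. (19) is $1-0.47$. This adds to $h/m^2$ the constant $-0.47\times42.1\times0.016=-0.32$ GeV$^{-4}$, to which we assign an error of $0.20$ GeV$^{-4}$ for higher orders. In the decay region it is equivalent to raising $x$ by $0.22\pm0.14$. Eq. (23) is therefore evaluated at $x=0.27\pm0.43$, with the result

$$\boxed{\Gamma(\eta\to\pi^0\gamma\gamma)=0.242\pm0.008\pm0.022\ {\rm eV}.}\tag{25}$$

The first error replaces that of Eq. (1). It would grow only to $0.012$ eV if our estimate of $r$ were doubled. The second error is additional to the band of Eq. (1). We obtain it conservatively, by letting the whole amplitude scale with the $4.6\%$ error of $D_1$.

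The spectrum at high diphoton mass improves in the same way. At $s=0.14$ GeV$^2$, the range $x=\pm3$ changed the S-wave rate by $+80\%$ and $-57\%$. The corresponding uncertainty is now $\pm10\%$.

With these errors, Eq. (25) lies $2.3$ standard deviations below A2 and $3.4$ above KLOE-2. The Adler zero can no longer bridge either gap. Reaching the A2 central value would need $x\simeq4.5$, and hence a remainder about thirteen times our estimate. On the other side, Eq. (23) does not fall below about $0.15$ eV for any $x$.

The parts of this result do not all have the same status. Eq. (10) is exact in the isospin limit, and the vanishing of $r$ at the stated orders is derived. The size of $r$ at higher orders, the ratio $\kappa(s_0)/\kappa(0)$ and the error on the isospin-violating term are estimates. The value $\Gamma(0)=0.237$ eV is taken from [9].

We have also not improved the D wave, whose model dependence is absent from the errors of Eq. (25). Eq. (2) assigns about $0.09$ eV to the S wave, so a $10\%$ change of the D-wave amplitude would move the width by about $0.03$ eV. This should be kept in mind when comparing with experiment or with [6]. By contrast, the constant missing from an amplitude built only from Eqs. (3) and (5) is worth less than $0.01$ eV. It does not explain the spread of the earlier predictions.

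The main results are these:

1) The on-shell amplitude at $t=u=0$ equals a sigma term of the photon, up to a remainder of order $m_\pi^2m_\eta^2$. The remainder starts with $O(p^6)$ loops and $O(p^8)$ contact terms.

2) Lattice QCD in a magnetic field and $\tau$ decays determine this sigma term consistently. They locate the Adler zero to within $0.4\,m_\pi^2$.

3) The error that dominated the dispersive prediction drops from $^{+0.060}_{-0.043}$ eV to $\pm0.008$ eV. The width is now limited by the vector meson couplings and the D wave.
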